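\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\parindent0mm

\title[Exceptional sequences on the flag threefold]
{Exceptional sequences of line bundles on the flag threefold via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

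\begin{abstract}
Altmann, Hochenegger and Witt classified the maximal exceptional sequences of line bundles on $\P(\Omega_{\P^2})$, determined the strong ones, and proved that all of them are full. We give a short proof of these results, based on reducing the Picard lattice modulo two. It also shows that any two such sequences are connected by exchanging one line bundle at a time. In addition, we give a direct proof of their result that the Rouquier dimension of $\P(\Omega_{\P^\ell})$ is $2\ell-1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}
We work over an algebraically closed field of characteristic $0$. For $\ell\geq2$ let
\[
X_\ell=\P(\Omega_{\P^\ell}(1))\subseteq\P^\ell\times\check\P^\ell
\]
be the variety of incident points and hyperplanes, and let $\CD(X_\ell)$ be its bounded derived category. We denote the restriction of $\CO(x)\boxtimes\CO(y)$ by $(x,y)$, so that $\Pic(X_\ell)=\Z^2$, and we put $\sigma(x,y)=(y,x)$. A line bundle all of whose cohomology groups vanish is {\em immaculate}. Line bundles $\CL_1,\ldots,\CL_n$ form an {\em exceptional sequence} if $\CL_i\otimes\CL_j^{-1}$ is immaculate for $i<j$. Such a sequence is {\em maximal} if $n$ equals $\rk K_0(X_\ell)=\ell(\ell+1)$, {\em full} if it generates $\CD(X_\ell)$, and {\em strong} if there are no Ext-groups of positive degree between its terms.

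\medskip

Kuznetsov conjectured that on a variety with a full exceptional sequence, every exceptional sequence of the same length is full~\cite{Kuz}. This fails in general, even for line bundles~\cite{Krah}, but it holds for line bundles on smooth projective toric varieties of Picard rank two~\cite{AW}. Altmann, Hochenegger and Witt~\cite{AHW} proved it for line bundles on the flag threefold $X_2$ by way of a complete classification. Yang~\cite{Yang} has since established fullness on $X_\ell$ for $\ell\geq3$, referring to~\cite{AHW} for $\ell=2$.

\medskip

The purpose of this note is to give a simpler proof of the three theorems of~\cite{AHW} on $X_2$. We use only the Borel--Weil--Bott theorem, the decompositions of Beilinson and Orlov, and the formal properties of mutations. The separate results of~\cite{AHW} on toric varieties are not discussed.

\medskip

{\bf Theorem A.}
{\em Up to twisting by a line bundle, helixing and $\sigma$, the maximal exceptional sequences of line bundles on $X_2$ are precisely the following, where $a\in\Z$:}
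\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcccccc}
\text{(i)}_a & (0,0), & (1,0), & (2,0), & (a,1), & (a+1,1), & (a+2,1)\\
\text{(ii)} & (0,0), & (1,0), & \underline{(1,1)}, & (2,0), & (2,1), & (3,1)\\
\text{(iii)} & (0,0), & (1,0), & \underline{(-1,1)}, & (2,0), & (0,1), & (1,1)\\
\text{(iv)} & (0,0), & (1,0), & \underline{(1,2)}, & (2,0), & (2,1), & (4,1)\\
\text{(v)} & (0,0), & \underline{(1,-2)}, & (1,0), & (2,0), & (0,1), & (2,1).
\end{array}
\]

These represent Classes (i)--(v) of~\cite[Corollary 6.12]{AHW}. The proof given there reduces to lexicographically ordered sequences by a case analysis, and then appeals to an enumeration of those which is not written out. We replace both stages by a pigeonhole argument: six points cannot be distinct in $(\Z/2\Z)^2$, and two congruent terms turn out to differ by $(2,0)$ or $(0,2)$. Once such a pair is fixed, the other four terms are governed by the single condition~\eqref{eq:star} below.

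\smallskip

Reduction modulo a sublattice goes back to~\cite{AW} and~\cite[Section 6.2]{AHW}, where the sublattice is chosen so that exceptional sequences inject into the quotient. We choose it so that they cannot. Fixing two terms in order to confine the others is also done in~\cite{AHW} and~\cite{Yang}, for adjacent terms at which a coordinate drops. What is new here is the choice of the pair.

\medskip

{\bf Theorem B.}
{\em Up to twisting and $\sigma$, the strong maximal exceptional sequences of line bundles on $X_2$ are the sequences ${\rm(i)}_a$ with $a\geq2$, together with all sequences obtained from ${\rm(i)}_1$ or {\rm(ii)} by helixing. Only the latter remain strong under arbitrary helixing.}

\medskip

{\bf Theorem C.}
{\em Any two maximal exceptional sequences of line bundles on $X_2$ are related by mutations. In particular, each of them can be mutated to a sequence of Orlov type and is full.}

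\smallskip

The second sentence is~\cite[Theorem 6.14]{AHW}, whose proof computes an explicit mutation through a bundle of rank two. We do not need to compute any mutation. Without its underlined term, each of (ii)--(v) is a subsequence of some ${\rm(i)}_a$, and this suffices for formal reasons.

\medskip

Finally, it is deduced in~\cite[Proposition 7.3]{AHW} from a theorem of Ballard and Favero~\cite{BF} that the Rouquier dimension of $\CD(X_\ell)$ equals $\dim X_\ell$. We obtain the upper bound directly by sorting a sequence of Orlov type into $\dim X_\ell+1$ orthogonal blocks.

\subsubsection*{Plan of the paper}
Section~\ref{sec:Prelim} collects the standard facts we use. Theorems A, B and C are proved in Section~\ref{sec:Flag}, and Section~\ref{sec:Rouquier} deals with the Rouquier dimension.

\section{Preliminaries}
\label{sec:Prelim}
Let $X$ be a smooth projective variety. We regard exceptional objects of $\CD(X)$ up to shift. A {\em left mutation} of an exceptional sequence replaces two adjacent terms $(E,F)$ by $(\mathbf{L}_EF,E)$, where $\mathbf{L}_EF$ is the cone of the evaluation map $\Ext^\bullet(E,F)\otimes E\to F$. The result is exceptional and generates the same subcategory, and the operation is undone by a {\em right mutation}~\cite{Bondal}.

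\begin{definition}
Two exceptional sequences are {\em neighbours} if they become equal after deleting one term from each, not necessarily in the same position.
\end{definition}

The following is a variant of the familiar fact that a term of a full exceptional sequence is determined by the others, cf.~\cite{CB} or~\cite[Lemma B.3]{Hara}.

\begin{lemma}
\label{lem:exchange}
A neighbour of a full exceptional sequence is obtained from it by mutations, and is therefore full.
\end{lemma}

\begin{proof}
Let $G$ be the common subsequence. In both sequences, mutate the extra term to the far left. This gives a full exceptional sequence $(E,G)$ and an exceptional sequence $(F,G)$. Then $F$ lies in $\langle G\rangle^\perp=\langle E\rangle$, so it is a direct sum of shifts of $E$. Being exceptional, it is a single shift of $E$.
\end{proof}

{\em Helixing} is the passage from $(E_1,\ldots,E_n)$ to $(E_2,\ldots,E_n,E_1\otimes K_X^{-1})$ or back, possibly repeated. It preserves exceptionality by Serre duality. Since a single step produces a neighbour, it also preserves fullness.

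\medskip

The variety $X_\ell$ is a divisor of bidegree $(1,1)$, so $K_{X_\ell}=(-\ell,-\ell)$. Both projections make it a $\P^{\ell-1}$-bundle over $\P^\ell$. A sequence is of {\em Orlov type} if it consists of $\ell+1$ consecutive points in each of $\ell$ consecutive rows of $\Z^2$, listed row by row from bottom to top and from left to right. By the theorems of Beilinson~\cite{Bei} and Orlov~\cite{Orlov}, these sequences are full and exceptional. For $\ell=2$ they are the twists of the sequences ${\rm(i)}_a$.

\section{The flag threefold}
\label{sec:Flag}
In this section $X=X_2=\mathrm{SL}_3/B$, and all sequences consist of line bundles.

\subsection{The immaculate locus}
The Borel--Weil--Bott theorem~\cite{Bott} says that $(x,y)$ is immaculate if one of the numbers
\begin{equation}
\label{eq:BWB}
x+1,\qquad y+1,\qquad x+y+2
\end{equation}
vanishes. Otherwise it has nonzero cohomology in exactly one degree, namely the number of negative entries in~\eqref{eq:BWB}. Thus the negative of the immaculate locus is
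\[
W=\{(x,y)\in\Z^2\mid x=1\ \text{ or }\ y=1\ \text{ or }\ x+y=2\}.
\]
A sequence $p_1,\ldots,p_6$ is exceptional if and only if its {\em forward differences} $p_j-p_i$, $i<j$, lie in $W$.

\medskip

Put $u=-K_X=(2,2)$. We extend a maximal exceptional sequence to its {\em helix} $(p_i)_{i\in\Z}$ by $p_{i+6}=p_i+u$. As $u-W=W$, we have
\[
p_j-p_i\in W\quad\text{whenever }0<j-i<6.
\]
Any six consecutive terms form a {\em thread}; the threads are the sequences obtained by helixing. Up to twisting and reindexing, a helix is determined by the cyclic word of its six {\em steps} $p_{i+1}-p_i$, an analogue of the toric systems of~\cite{HP}. Table~\ref{tab:steps} shows these words for the sequences of Theorem A.

\begin{table}[ht]
\begin{tabular}{lcccccc}
\toprule
${\rm(i)}_a$ & $(1,0)$ & $(1,0)$ & $(a-2,1)$ & $(1,0)$ & $(1,0)$ & $(-a,1)$\\
(ii) & $(1,0)$ & $(0,1)$ & $(1,-1)$ & $(0,1)$ & $(1,0)$ & $(-1,1)$\\
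(iii) & $(1,0)$ & $(-2,1)$ & $(3,-1)$ & $(-2,1)$ & $(1,0)$ & $(1,1)$\\
(iv) & $(1,0)$ & $(0,2)$ & $(1,-2)$ & $(0,1)$ & $(2,0)$ & $(-2,1)$\\
(v) & $(1,-2)$ & $(0,2)$ & $(1,0)$ & $(-2,1)$ & $(2,0)$ & $(0,1)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The cyclic words of steps.}
\label{tab:steps}
\end{table}

Twisting and $\sigma$ take helices to helices. So does the {\em duality} $(p_i)\mapsto(-p_{-i})$, used in the same way in~\cite{AAGZ} and~\cite{Yang}. It reverses the cyclic word, so it fixes the words ${\rm(i)}_a$, (ii), (iii) and exchanges (iv) with (v). We may therefore use all these symmetries in proving Theorem A.

\subsection{The lattice modulo two}

\begin{lemma}
\label{lem:parity}
Let $(p_i)$ be the helix of a maximal exceptional sequence. If $0<j-i<6$ and $p_i\equiv p_j\pmod 2$, then $p_j-p_i$ is $(2,0)$ or $(0,2)$. Moreover, the difference $(2,0)$ does occur.
\end{lemma}

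\begin{proof}
An element of $W\cap2\Z^2$ has coordinate sum $2$. Hence no three terms of a thread are congruent, and every thread meets at least three of the four residue classes.

\smallskip

Let $p_i\equiv p_j$ be as in the statement. Then there is a $k$ with $i<k<i+6$ such that $p_k-p_i$ is congruent to $(1,0)$ or $(0,1)$; using $\sigma$, we assume the former. Replacing $(i,j)$ by $(j,i+6)$ replaces $d=p_j-p_i$ by $u-d$, so we may also assume $i<k<j$. An element $(x,y)\equiv(1,0)$ of $W$ has $y$ even and $x+y$ odd, whence $x=1$. This applies to both $p_k-p_i$ and $p_j-p_k$. So $d$ has first coordinate $2$ and coordinate sum $2$, that is, $d=(2,0)$.

\smallskip

Finally, among six terms there is a congruent pair $p_i,p_j$. By the first part, one of $p_j-p_i$ and $p_{i+6}-p_j$ equals $(2,0)$.
\end{proof}

\subsection{Maximal exceptional sequences}

\begin{theorem}[Theorem A]
\label{thm:A}
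The sequences ${\rm(i)}_a$ and {\rm(ii)--(v)} are exceptional. Up to twisting and $\sigma$, every maximal exceptional sequence is a thread of one of their helices.
\end{theorem}

\begin{proof}
The sequences ${\rm(i)}_a$ are of Orlov type. Deleting the underlined term turns (ii) and (iv) into subsequences of ${\rm(i)}_2$, and (iii) and (v) into subsequences of ${\rm(i)}_0$. The forward differences involving the underlined term are
\[
\begin{array}{lccccc}
\text{(ii)} & (1,1), & (0,1), & (1,-1), & (1,0), & (2,0)\\
\text{(iii)} & (-1,1), & (-2,1), & (3,-1), & (1,0), & (2,0)\\
\text{(iv)} & (1,2), & (0,2), & (1,-2), & (1,-1), & (3,-1)\\
\text{(v)} & (1,-2), & (0,2), & (1,2), & (-1,3), & (1,3),
\end{array}
\]
and they all lie in $W$.

\medskip

Conversely, consider the helix of any maximal exceptional sequence. By Lemma~\ref{lem:parity} we may assume that
\[
p_1=(0,0),\qquad p_m=(2,0),\qquad p_7=(2,2)
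\]
for some $1<m<7$. Call $p_i$ {\em early} if $1<i<m$, and {\em late} if $m<i<7$. The symmetry $\tau(x,y)=(y,x-2)$ takes $p_m,p_7,p_{m+6}$ to $(0,0),(2,0),(2,2)$. After reindexing, it thus preserves our normalisation and exchanges the roles of early and late terms.

\smallskip

For an early term $p=(x,y)$, both $p$ and $(2,0)-p$ lie in $W$. If $x\neq1$, this means
\[
(y=1\ \text{ or }\ x+y=2)\qquad\text{and}\qquad(y=-1\ \text{ or }\ x+y=0).
\]
So an early term lies on the line $x=1$, or else it is $(-1,1)$ or $(3,-1)$. Using $\tau$, a late term lies on the line $y=1$, or else it is $(3,-1)$ or $(1,3)$. We call a term {\em sporadic} if it is not on its line, see Figure~\ref{fig:frame}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\draw[gray!40] (-1.4,-1.4) grid (3.4,3.4);
\draw[very thick,blue] (1,-1.4)--(1,3.4);
\fill (0,0) circle (5pt) (2,0) circle (5pt);
\draw[thick,fill=white] (-1,1) circle (5pt) (3,-1) circle (5pt);
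\node[below left] at (0,0) {$\scriptstyle p_1$};
\node[above right] at (2,0) {$\scriptstyle p_m$};
\end{tikzpicture}
\hspace{40pt}
\begin{tikzpicture}[scale=0.45]
\draw[gray!40] (-1.4,-1.4) grid (3.4,3.4);
\draw[very thick,blue] (-1.4,1)--(3.4,1);
\fill (2,0) circle (5pt) (2,2) circle (5pt);
\draw[thick,fill=white] (1,3) circle (5pt) (3,-1) circle (5pt);
\node[below left] at (2,0) {$\scriptstyle p_m$};
\node[above right] at (2,2) {$\scriptstyle p_7$};
\end{tikzpicture}
\caption{The possible early terms (left) and late terms (right). The sporadic ones are circled.}
\label{fig:frame}
\end{figure}

Write the non-sporadic early terms as $(1,b)$, $b\in B$, and the non-sporadic late terms as $(a,1)$, $a\in A$. The vectors $(k,0)$ and $(0,k)$ lie in $W$ only for $k=1,2$. Hence each of $A$ and $B$ lies in a set of three consecutive integers and is traversed in increasing order. The requirement $(a,1)-(1,b)\in W$ reads
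\begin{equation}
\label{eq:star}
a=2\quad\text{or}\quad b=0\quad\text{or}\quad a=b+2\qquad\text{for all }a\in A,\ b\in B.
\end{equation}

{\sc Case 1.} There is no sporadic term, so $|A|+|B|=4$. Using $\tau$, we assume $|A|\geq|B|$. If $|A|=3$, then~\eqref{eq:star} forces $B=\{0\}$ and we have a sequence ${\rm(i)}_a$. Otherwise $|A|=|B|=2$. Pick $b\in B\setminus\{0\}$. Then~\eqref{eq:star} gives first $A=\{2,b+2\}$ and then $B=\{0,b\}$. The values $b=1,2,-2$ yield (ii), (iv), (v), respectively. The remaining value $b=-1$ yields
\[
(0,0),\ (1,-1),\ (1,0),\ (2,0),\ (1,1),\ (2,1),
\]
whose word is (ii), read from the third step.

\medskip

{\sc Case 2.} There is a sporadic term $s$. Using $\tau$, we assume that it is early. Using duality in the form $p\mapsto(2,0)-p$, we assume $s=(-1,1)$. A second sporadic term would differ from $s$ by $(4,-2)$ or $(2,2)$, contrary to Lemma~\ref{lem:parity}. So $|A|+|B|=3$. The differences
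\[
(a,1)-s=(a+1,0),\qquad s-(1,b)=(-2,1-b),\qquad (1,b)-s=(2,b-1)
\]
show that $A\subseteq\{0,1\}$, that $b\in\{-3,0\}$ if $(1,b)$ precedes $s$, and that $b\in\{1,2\}$ if it follows $s$.

\smallskip

If $A\neq\varnothing$, then~\eqref{eq:star} leaves only $b=0$. Thus $B=\{0\}$ and $A=\{0,1\}$, which is (iii). If $A=\varnothing$, then $B=\{0,1,2\}$ and the sequence is
\[
(0,0),\ (1,0),\ (-1,1),\ (1,1),\ (1,2),\ (2,0),
\]
whose word is (v), read from the third step.
\end{proof}

\begin{corollary}[Theorem B]
\label{cor:B}
All threads of ${\rm(i)}_1$ and {\rm(ii)} are strong, and no thread of {\rm(iii)}, {\rm(iv)} or {\rm(v)} is strong. The sequences ${\rm(i)}_a$ and ${\rm(i)}_{2-a}$ have the same cyclic word, and for $a\geq2$ a thread of ${\rm(i)}_a$ is strong if and only if it is a twist of ${\rm(i)}_a$ itself.
\end{corollary}

\begin{proof}
Call $(x,y)\in W$ {\em bad} if it has cohomology in positive degree. An exceptional sequence is strong if and only if none of its forward differences is bad. By~\eqref{eq:BWB},
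\begin{equation}
\label{eq:bad}
(x,y)\in W\text{ is bad}\iff\min(x,y)\leq-2\ \text{ and }\ (x,y)\neq(-3,1),\,(1,-3).
\end{equation}
In particular, a bad vector has $|x-y|\geq3$, whereas the helices ${\rm(i)}_1$ and (ii) lie in the strip $0\leq x-y\leq2$. Each of the words (iii)--(v) contains two bad steps, and a thread omits only one of the six steps.

\smallskip

The symmetry $a\mapsto2-a$ is visible in Table~\ref{tab:steps}. Let $a\geq2$. A thread of ${\rm(i)}_a$ containing the step $(-a,1)$ also contains an adjacent step $(1,0)$. So it has the forward differences $(-a,1)$ and $(1-a,1)$, at least one of which is bad. A thread omitting this step is a twist of ${\rm(i)}_a$, whose forward differences have nonnegative coordinates.
\end{proof}

\begin{remark}
The set $F_0$ attached to a sequence in~\cite[Section 6.3]{AHW} consists of the pairs whose forward difference is neither immaculate nor effective. These are the pairs with bad difference, so~\eqref{eq:bad} determines $F_0$ for every thread.
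\end{remark}

\subsection{Fullness}
Call two maximal exceptional sequences of line bundles {\em equivalent} if they are joined by a chain of such sequences, each a neighbour of the next.

\begin{theorem}[Theorem C]
\label{thm:C}
All maximal exceptional sequences of line bundles on $X_2$ are equivalent. Consequently, each of them is full and can be mutated to any given sequence of Orlov type.
\end{theorem}

\begin{proof}
In a sequence of Orlov type, sliding one of the two rows sideways by one unit produces a neighbour. Helixing three times gives a sequence of Orlov type one row higher. Hence all sequences of Orlov type lie in a single equivalence class $C$, which is closed under twisting and helixing.

\smallskip

The sequences (ii)--(v) are neighbours of ${\rm(i)}_0$ or ${\rm(i)}_2$, so they lie in $C$. Since $\sigma$ rotates the word (ii) by three places, the classes $C$ and $\sigma(C)$ meet and thus coincide. By Theorem~\ref{thm:A}, $C$ contains every maximal exceptional sequence. The second assertion follows from Lemma~\ref{lem:exchange}.
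\end{proof}

\section{The Rouquier dimension}
\label{sec:Rouquier}
The {\em generation time} of an object $T\in\CD(X)$ is the least $n$ such that every object can be built from $T$ using finite direct sums, shifts, direct summands and at most $n$ cones. The {\em Rouquier dimension} is the smallest generation time. For a smooth projective variety it is at least $\dim X$~\cite[Section 7]{Rouquier}. For the upper bound we count the components of a semi-orthogonal decomposition, which is a standard device, see for instance~\cite{Pir}.

\begin{proposition}
For $\ell\geq2$ there is a full strong exceptional sequence of line bundles on $X_\ell$ whose direct sum has generation time $2\ell-1$. Hence the Rouquier dimension of $\CD(X_\ell)$ equals $\dim X_\ell$.
\end{proposition}

\begin{proof}
Put $\deg(x,y)=x+y$ and $\Sigma=\{(x,y)\in\Z^2\mid0\leq x-y\leq\ell\}$. We claim that for distinct $p,q\in\Sigma$ with $q-p=(x,y)$,
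\begin{equation}
\label{eq:strip}
x+y\geq0\ \text{ and }\ \min(x,y)<\ell\quad\Longrightarrow\quad\Ext^\bullet(q,p)=0.
\end{equation}
Indeed, $|x-y|\leq\ell$, and by symmetry we may assume $x\geq y$. Then $x\geq1$ and $y<\ell$. If $x$ or $y$ lies in $[1,\ell-1]$, then $(-x,-y)$ has no cohomology on the fibres of one of the projections. Otherwise $x\geq\ell$ and $y\leq0$, which forces $(x,y)=(\ell,0)$, and the pullback of $\CO_{\P^\ell}(-\ell)$ is immaculate.

\smallskip

The points of $\Sigma$ in the rows $0,\ldots,\ell-1$ form a sequence of Orlov type, and their degrees lie in $[0,3\ell-2]$. By~\eqref{eq:strip}, they still form a full exceptional sequence when sorted by degree. Now helix the terms of degree at least $2\ell$ to the front. This lowers their degrees by $2\ell$ and yields a generating set $S\subseteq\Sigma$ with all degrees in $[0,2\ell-1]$.

\smallskip

By~\eqref{eq:strip} again, $\Ext^\bullet(q,p)=0$ for all distinct $p,q\in S$ with $\deg p\leq\deg q$. Grouping $S$ by degree therefore gives a semi-orthogonal decomposition with $2\ell$ components, each generated by mutually orthogonal line bundles. An object of such a component is a direct sum of shifts of these line bundles. So $2\ell-1$ cones suffice to build any object of $\CD(X_\ell)$ from $\bigoplus_{p\in S}p$, and Rouquier's lower bound gives equality.

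\smallskip

Finally, both coordinates of a forward difference in $S$ are at least $-\ell/2$. If one of them is negative, the difference is immaculate as above. If not, it is nef and has no higher cohomology by Kodaira vanishing, since $X_\ell$ is Fano. Hence the sequence is strong.
\end{proof}

\end{document}
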